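\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\md}{\operatorname{mid}}

\begin{document}

\title[Frobenius splittings of binomial edge ideals]{Frobenius splittings of binomial edge ideals and their $F$-purity in odd characteristic}
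\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the multigraded Frobenius splittings of the quotient by a binomial edge ideal in terms of a poset of building blocks. We deduce that, in odd characteristic, this ring is $F$-pure if and only if the graph has no sliding asteroidal triple. This condition does not depend on the prime and can be tested in polynomial time. LaClair and McCullough \cite{LM} have recently settled the case of characteristic two, so the classification of $F$-pure binomial edge ideals is now complete. Our results also hold for generalized binomial edge ideals.
\end{abstract}

\maketitle

\section{Introduction}

The binomial edge ideal $J_G\subseteq A$ of a simple graph $G$ on $[n]=\{1,\dots,n\}$ is generated by those $2$-minors of a generic $2\times n$ matrix whose columns form an edge of $G$. It was defined by Herzog, Hibi, Hreinsd\'ottir, Kahle and Rauh \cite{HHHKR} and by Ohtani \cite{O}, and Rauh \cite{R} extended the construction to $m\times n$ matrices. All these ideals have a squarefree initial ideal, so in positive characteristic the rings $A/J_G$ are $F$-injective \cite{KV}. They are not always $F$-pure, and the problem of deciding which ones are goes back to Matsuda \cite{Mat}.

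\vskip 2mm

A graph is \emph{weakly closed} if its vertices can be ordered in such a way that, whenever $i<j<k$ and $\{i,k\}$ is an edge, so is $\{i,j\}$ or $\{j,k\}$. These are the complements of comparability graphs. Matsuda proved that $A/J_G$ is $F$-pure when $G$ is weakly closed, and Seccia \cite{Sec} extended this to $m\times n$ matrices. Matsuda also noticed that the pentagon behaves differently in characteristic two and in small odd characteristics, and he proposed the following:

\begin{conjecture}\cite{Mat}\label{conj}
Let $G$ be a graph and let $p$ be the characteristic of the base field.
\begin{itemize}
\item[i)] If $p=2$, then $A/J_G$ is $F$-pure if and only if $G$ is weakly closed.
\item[ii)] $A/J_G$ is $F$-pure for all sufficiently large $p$.
\end{itemize}
\end{conjecture}

LaClair and McCullough \cite{LM} proved i) and disproved ii). They showed that $A/J_G$ is never $F$-pure if $G$ has an \emph{asteroidal triple}, that is, three pairwise nonadjacent vertices such that any two are joined by a path avoiding the neighbours of the third. This settles the problem for chordal graphs. For odd $p$ there remain the graphs which have no asteroidal triple and are not weakly closed. To our knowledge no criterion was available for them, and it was not known whether the answer may change from one odd prime to another.

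\vskip 2mm

Our approach comes from the study of local cohomology. \`Alvarez Montaner \cite{AM}, building on \cite{ABZ}, replaced $A/J_G$ by an inverse system of rings indexed by a poset of prime ideals. Each of these building blocks is a tensor product of Segre rings and is well understood, so the local cohomology of $A/J_G$ is governed by the way in which they are glued. We apply the same idea to Frobenius splittings. Every building block has many splittings, and the question is whether they can be chosen coherently along the poset.

\vskip 2mm

The goal of this paper is to determine all the pairs $(G,p)$ for which $A/J_G$ is $F$-pure. Place three labelled tokens on pairwise nonadjacent vertices, and let them move along edges, one at a time, staying pairwise nonadjacent. We say that they form a \emph{sliding asteroidal triple} if each of the three paths in the definition of an asteroidal triple exists at some moment. Recall that an \emph{odd antihole} is an induced subgraph whose complement is a cycle of odd length at least five. We prove that there are exactly three possibilities:
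\begin{itemize}
\item[$\cdot$] $G$ has a sliding asteroidal triple, and $A/J_G$ is $F$-pure for no $p$.
\item[$\cdot$] $G$ has no such triple but has an odd antihole, and $A/J_G$ is $F$-pure exactly for odd $p$.
\item[$\cdot$] $G$ has neither, and $A/J_G$ is $F$-pure for all $p$.
\end{itemize}
The third class consists of the weakly closed graphs, and the answer is the same for $m\times n$ matrices. The new content is the classification for odd $p$ and, when $m\geq 3$, the classification for $p=2$. The theorems of \cite{Mat,Sec,LM} quoted above are not used, and they are recovered along the way.

\vskip 2mm

In Section \ref{poly} we work with polynomial rings. We attach a splitting to each linear order on the columns of a generic matrix, and we show in Proposition \ref{orders} that this construction respects monotone maps. We also isolate two obstructions in Lemma \ref{obstructions}.

\vskip 2mm

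Section \ref{bei} contains the gluing result, Theorem \ref{limit}. It implies that a splitting does not change when tokens slide, which yields the necessary conditions of Proposition \ref{necessary}. For instance, a pentagon with one whisker has no asteroidal triple and is $F$-pure in no characteristic.

\vskip 2mm

In Section \ref{fpure} we construct splittings by averaging those attached to linear orders. The only denominators that occur are powers of two. The classification is Theorem \ref{main}, and its consequences for Conjecture \ref{conj} and for perfect graphs are Corollaries \ref{primes} and \ref{perfect}.

\section{Frobenius splittings of polynomial rings}\label{poly}

A ring $R$ of prime characteristic $p$ is \emph{$F$-pure} if its Frobenius endomorphism is pure. A \emph{splitting} of $R$ is an additive map $\varphi\colon R\to R$ such that $\varphi(1)=1$ and $\varphi(r^ps)=r\varphi(s)$ for all $r,s\in R$. An ideal $\fa$ is \emph{compatible} with $\varphi$ if $\varphi(\fa)\subseteq \fa$. Sums and intersections of compatible ideals are compatible, and compatible ideals are radical because $\varphi(r^p)=r$. We refer to \cite{BK} for background.

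\vskip 2mm

A finitely generated $\F_p$-algebra $R$ is $F$-pure if and only if it has a splitting \cite{HR}. Moreover, for a field $\K$ of characteristic $p$, the ring $R\otimes_{\F_p}\K$ is $F$-pure if and only if $R$ is. Indeed, $R$ is a direct summand of $R\otimes_{\F_p}\K$, and the tensor product of splittings of $R$ and $\K$ is a splitting. We will therefore work over $\F_p$.

\vskip 2mm

If $R$ is graded by $\bN^U$ for a finite set $U$, we write $R^{(p)}=\bigoplus_a R_{pa}$. A splitting $\varphi$ is \emph{homogeneous} if $\varphi(R_{pa})\subseteq R_a$ for all $a$ and $\varphi$ vanishes in the remaining degrees. Any splitting gives a homogeneous one by keeping only its components $R_{pa}\to R_a$.

\begin{notation}
Fix $m\geq 2$. For a finite set $U$ we set
$$B_U=\F_p[x_{ku}\mid 1\leq k\leq m,\ u\in U].$$
We denote by $z_u$ the column vector $(x_{1u},\dots,x_{mu})^T$, and we grade $B_U$ by $\bN^U$ according to the degree in each column. For $C\subseteq U$, let $I_C$ be the ideal of $2$-minors of the columns indexed by $C$. We abbreviate $I_{\{i,j\}}$ to $I_{ij}$.

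A map $f\colon U\to U'$ induces a ring homomorphism $f_*\colon B_U\to B_{U'}$ with $z_u\mapsto z_{f(u)}$. For $a\in\bN^U$, let $f(a)\in\bN^{U'}$ be obtained by adding the entries of $a$ over each fibre of $f$. Since the $2$-minors define the Segre embedding, $f_*$ induces isomorphisms
\begin{equation}\label{segre}
\Big(B_U\big/\sum_{u'\in U'}I_{f^{-1}(u')}\Big)_a\cong (B_{U'})_{f(a)}.
\end{equation}
\end{notation}

\begin{definition}
Let $f\colon U\to U'$ be a map. Homogeneous splittings $\varphi$ of $B_U$ and $\varphi'$ of $B_{U'}$ are \emph{$f$-related} if $f_*\varphi=\varphi'f_*$ on $B_U^{(p)}$.
\end{definition}

\begin{remark}\label{related}
This notion is stable under composition of maps. If $f$ is bijective, it says that $f_*$ transports $\varphi$ to $\varphi'$. If $\{i,j\}$ is the only fibre of $f$ with more than one element, it implies by \eqref{segre} that $I_{ij}$ is compatible with $\varphi$.
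\end{remark}

We now attach a splitting to each linear order. Write $[v_1,\dots,v_m]$ for the determinant of $m$ column vectors and $e_1,\dots,e_m$ for the standard basis. Given an order $\sigma\colon u_1<\dots<u_r$ on $U$, consider the sequence
$$e_1,\dots,e_{m-1},\ z_{u_1},\dots,z_{u_r},\ e_m,e_1,\dots,e_{m-2}.$$
Let $g_\sigma$ be the product of the determinants of all its \emph{windows}, meaning its runs of $m$ consecutive vectors. It has degree $m$ in each column, and $g_\sigma=\pm1$ if $U=\emptyset$. For $m=2$ it is $x_{2u_1}[z_{u_1},z_{u_2}]\cdots[z_{u_{r-1}},z_{u_r}]x_{1u_r}$. Products of minors of this kind appear in \cite{Knu,Mat,Sec}.

Let $\Tr\colon B_U\to B_U$ be the linear map that sends a monomial $x^\alpha$ to $x^{(\alpha+\mathbf 1)/p-\mathbf 1}$ if all its exponents are congruent to $-1$ modulo $p$, and to zero otherwise. It satisfies $\Tr(r^ps)=r\Tr(s)$. We define
$$\varphi_\sigma(b)=\Tr(g_\sigma^{p-1}b).$$

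\begin{lemma}\label{det}
Let $v_1,\dots,v_{2m-2}$ be vectors of length $m$ over an $\F_p$-algebra, and let $z=(t_1,\dots,t_m)^T$ be a vector of variables. Set $\ell_s=[v_s,\dots,v_{s+m-2},z]$ for $1\leq s\leq m$. Then the coefficient of $(t_1\cdots t_m)^{p-1}$ in $(\ell_1\cdots\ell_m)^{p-1}$ is
$$\prod_{s=1}^{m-1}[v_s,\dots,v_{s+m-1}]^{p-1}.$$
\end{lemma}

\begin{proof}
We may assume that the entries of the $v_s$ are algebraically independent elements of an algebraically closed field $L$. Let $D$ be the determinant of the linear forms $\ell_1,\dots,\ell_m$. Evaluating $\ell_m,\ell_1,\dots,\ell_{m-1}$ at $v_{m-1},v_m,\dots,v_{2m-2}$ gives a triangular matrix. Its diagonal entries are $\pm[v_{m-1},\dots,v_{2m-2}]$ and $[v_s,\dots,v_{s+m-1}]$ for $1\leq s\leq m-1$, and its determinant is $\pm D\,[v_{m-1},\dots,v_{2m-2}]$. Hence
$$D=\pm\prod_{s=1}^{m-1}[v_s,\dots,v_{s+m-1}]\neq 0.$$
It remains to see that the coefficient is $D^{p-1}$, an identity due to Glynn \cite{Gly}. The group $\mathrm{GL}_m(L)$ acts on the one-dimensional component of degree $m(p-1)$ of $L[t_1,\dots,t_m]/(t_1^p,\dots,t_m^p)$. It does so through a power of the determinant, and scalar matrices show that the exponent is $p-1$.
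\end{proof}

\begin{proposition}\label{orders}
Each $\varphi_\sigma$ is a homogeneous splitting. If $f\colon(U,\sigma)\to(U',\sigma')$ is non-decreasing, then $\varphi_\sigma$ and $\varphi_{\sigma'}$ are $f$-related.
\end{proposition}

\begin{proof}
Homogeneity follows from the degree of $g_\sigma$. A non-decreasing map is a composite of order isomorphisms, insertions of one element and mergers of two consecutive elements. It is enough to treat the last two.

\vskip 2mm

Suppose first that $U'=U\cup\{j\}$ and $f$ is the inclusion. For $b\in B_U$, the polynomial $g_{\sigma'}^{p-1}b$ has degree $m(p-1)$ in $z_j$. Thus $\varphi_{\sigma'}(b)=\Tr(hb)$, where $h\in B_U$ is the coefficient of $(x_{1j}\cdots x_{mj})^{p-1}$ in $g_{\sigma'}^{p-1}$. Apply Lemma \ref{det} to the $m-1$ vectors that precede $z_j$ and the $m-1$ vectors that follow it. It replaces the $m$ windows containing $z_j$ by the $m-1$ windows that are created when $z_j$ is deleted. Therefore $h=g_\sigma^{p-1}$ and $\varphi_{\sigma'}(b)=\varphi_\sigma(b)$. Starting from $U=\emptyset$, this also proves that $\varphi_\sigma(1)=1$ for every $\sigma$.

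\vskip 2mm

Suppose now that $i,j$ are consecutive in $U$, that $U'=U\setminus\{j\}$, and that $f$ sends $j$ to $i$ and fixes the other elements. The ideal $I=I_{ij}$ is prime of height $m-1$. There are $m-1$ windows containing both $z_i$ and $z_j$, so $g_\sigma\in I^{m-1}$. As $I$ is generated by $m-1$ elements after localizing at $I$, for each $b\in I$ there is $s\notin I$ such that
$$s^pg_\sigma^{p-1}b\in s^pI^{(m-1)(p-1)+1}\subseteq I^{[p]}.$$
Here $I^{[p]}$ is generated by the $p$-th powers of the elements of $I$. It follows that $s\varphi_\sigma(b)\in I$, so $I$ is compatible with $\varphi_\sigma$.

Take $b\in(B_U)_{pa}$ and let $b'=f_*b\in B_{U'}\subseteq B_U$. The element $x_{1i}^{pa_j}b-x_{1j}^{pa_j}b'$ is homogeneous and is killed by $f_*$, so it lies in $I$. Hence
$$x_{1i}^{a_j}\varphi_\sigma(b)-x_{1j}^{a_j}\varphi_\sigma(b')\in I.$$
By the first case $\varphi_\sigma(b')=\varphi_{\sigma'}(b')$. Applying $f_*$ and cancelling $x_{1i}^{a_j}$, we get $f_*\varphi_\sigma(b)=\varphi_{\sigma'}(f_*b)$.
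\end{proof}

All our negative results come from the next lemma. Its first part is a form of the classical fact that three concurrent lines in a plane cannot be compatibly split.

\begin{lemma}\label{obstructions}\hfill
\begin{itemize}
\item[i)] No splitting of $B_{[3]}$ is compatible with all of $I_{12}$, $I_{13}$ and $I_{23}$.
\item[ii)] If $p=2$, no homogeneous splitting of $B_{[2]}$ is compatible with $I_{12}$ and commutes with the involution $\iota$ that exchanges the two columns.
\end{itemize}
\end{lemma}

\begin{proof}
i) Otherwise $\fa=(I_{12}\cap I_{13})+I_{23}$ would be radical. Invert $x_{11}x_{12}x_{13}$ and, for $2\leq k\leq m$, set
$$u_k=\frac{x_{k2}}{x_{12}}-\frac{x_{k1}}{x_{11}},\qquad v_k=\frac{x_{k3}}{x_{13}}-\frac{x_{k1}}{x_{11}}.$$
The localization is a polynomial ring in the $u_k$ and $v_k$ over a subring. In it $I_{12}=(u_k)_k$, $I_{13}=(v_k)_k$ and $I_{23}=(u_k-v_k)_k$. So $\fa$ is generated by the elements $u_kv_l$ and $u_k-v_k$. It contains $u_2^2$ but not $u_2$.

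\vskip 2mm

ii) Let $\varphi$ be such a splitting. Put $\Delta=x_{11}x_{22}+x_{12}x_{21}$ and $w=x_{11}x_{22}\Delta$, so that $w+\iota w=\Delta^2$. The element $\varphi(w)$ lies in $(I_{12})_{(1,1)}$. This space is spanned by the $2$-minors, which are fixed by $\iota$ in characteristic two. Thus $\Delta=\varphi(\Delta^2)=\varphi(w)+\iota\varphi(w)=0$, a contradiction.
\end{proof}

\section{Frobenius splittings of binomial edge ideals}\label{bei}

Let $G$ be a graph on $[n]$ and let $A=B_{[n]}$. The \emph{generalized binomial edge ideal} of $G$ is
$$J_G=\sum_{\{i,j\}\in E(G)}I_{ij},$$
and the usual binomial edge ideal is the case $m=2$. For $W\subseteq[n]$, let $\pi(W)$ be the set of vertex sets of the connected components of the induced subgraph $G[W]$, and let
$$P_W=(x_{ki}\mid 1\leq k\leq m,\ i\notin W)+\sum_{C\in\pi(W)}I_C.$$

\begin{theorem}\cite{HHHKR,R}\label{decomposition}
The ideals $P_W$ are prime, and $J_G=\bigcap_{W\subseteq[n]}P_W$.
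\end{theorem}

\subsection{Gluing splittings along a poset}
We use all the primes $P_W$, minimal or not, and we index them by the poset of subsets of $[n]$. For $W'\subseteq W$ we denote by
$$f_{W',W}\colon\pi(W')\to\pi(W)$$
the map that sends a component to the one containing it.

\begin{notation}
Let $R=A/J_G$, and let $R[W]$ be the subring $\bigoplus_{\supp a\subseteq W}R_a$. The map $c\colon W\to\pi(W)$ induces a ring homomorphism $\theta_W\colon R[W]\to B_{\pi(W)}$. For $W'\subseteq W$ we have $\theta_W=(f_{W',W})_*\theta_{W'}$ on $R[W']$.

Suppose that $\supp a=W$. Then $(P_V)_a=A_a$ if $W\not\subseteq V$, and $(P_V)_a\supseteq(P_W)_a$ if $W\subseteq V$. Hence $(J_G)_a=(P_W)_a$, and \eqref{segre} gives
\begin{equation}\label{pieces}
\theta_W\colon R_a\xrightarrow{\ \cong\ }(B_{\pi(W)})_{c(a)}\qquad\text{whenever }\supp a=W.
\end{equation}
\end{notation}

\begin{definition}
A \emph{coherent family} for $G$ consists of a homogeneous splitting $\varphi_W$ of $B_{\pi(W)}$ for each $W\subseteq[n]$, such that $\varphi_{W'}$ and $\varphi_W$ are $f_{W',W}$-related whenever $W'\subseteq W$.
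\end{definition}

\begin{theorem}\label{limit}
The homogeneous splittings $\varphi$ of $A/J_G$ are in bijection with the coherent families $(\varphi_W)$ for $G$. The bijection is characterized by
\begin{equation}\label{bijection}
\theta_W\varphi=\varphi_W\theta_W\qquad\text{on }R[W]^{(p)},\text{ for all }W\subseteq[n].
\end{equation}
In particular, $A/J_G$ is $F$-pure if and only if $G$ has a coherent family.
\end{theorem}

\begin{proof}
Let $(\varphi_W)$ be a coherent family. By \eqref{pieces} there is a unique linear map $\varphi\colon R_{pa}\to R_a$ satisfying \eqref{bijection} for $W=\supp a$. We set $\varphi=0$ in the other degrees, and clearly $\varphi(1)=1$. If $s\in R_{pa}$ and $W'=\supp a\subseteq W$, then, writing $f=f_{W',W}$, we have
$$\theta_W\varphi(s)=f_*\varphi_{W'}\theta_{W'}(s)=\varphi_Wf_*\theta_{W'}(s)=\varphi_W\theta_W(s).$$
So \eqref{bijection} holds in general. Now let $r\in R_b$ and $s\in R_{pa}$, and put $W=\supp(a+b)$. Then
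$$\theta_W\varphi(r^ps)=\varphi_W\big(\theta_W(r)^p\theta_W(s)\big)=\theta_W(r)\,\varphi_W\theta_W(s)=\theta_W(r\varphi(s)),$$
and \eqref{pieces} gives $\varphi(r^ps)=r\varphi(s)$. If $s$ is homogeneous of degree not divisible by $p$, both sides vanish. Thus $\varphi$ is a splitting.

\vskip 2mm

Conversely, let $\varphi$ be a homogeneous splitting of $R$. Given $W$, choose $T\subseteq W$ with exactly one vertex in each component. Then $R[T]=B_T$ is preserved by $\varphi$, and $\theta_W$ maps it isomorphically onto $B_{\pi(W)}$. Let $\varphi_W$ be the splitting obtained by transport.

To prove \eqref{bijection}, take $s\in R_{pa}$ with $\supp a\subseteq W$. There is $s'\in R[T]$ with $\theta_W(s')=\theta_W(s)$, and it has degree $pa'$, where $\supp a'\subseteq T$ and $c(a')=c(a)$. Put
$$u=\prod_{i\in W}x_{1i}^{a_i+1},\qquad u'=\prod_{i\in W}x_{1i}^{a'_i+1},$$
so that $\theta_W(u)=\theta_W(u')\neq0$. The elements $(u')^ps$ and $u^ps'$ have the same degree, with support $W$, and the same image under $\theta_W$. By \eqref{pieces} they are equal, and so $u'\varphi(s)=u\varphi(s')$. Applying $\theta_W$ and cancelling, we obtain
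$$\theta_W\varphi(s)=\theta_W\varphi(s')=\varphi_W\theta_W(s')=\varphi_W\theta_W(s).$$
Since $\theta_W$ maps $R[W]^{(p)}$ onto $B_{\pi(W)}^{(p)}$, equation \eqref{bijection} determines $\varphi_W$. Finally, for $W'\subseteq W$, $f=f_{W',W}$ and $s\in R[W']^{(p)}$ we have
$$f_*\varphi_{W'}\theta_{W'}(s)=\theta_W\varphi(s)=\varphi_W\theta_W(s)=\varphi_Wf_*\theta_{W'}(s),$$
so the family is coherent.
\end{proof}

\begin{remark}
The homogeneous splittings of the building block $A/P_W$ correspond to those of $B_{\pi(W)}$. For $W'\subseteq W$ the ideal $P_W+P_{W'}$ is prime, and coherence means that the splittings of $A/P_W$ and $A/P_{W'}$ induce the same splitting of $A/(P_W+P_{W'})$. So Theorem \ref{limit} is the counterpart for splittings of the description of $A/J_G$ as an inverse limit in \cite{AM}.

We have given a direct proof because the distributivity property invoked in \cite{AM} can fail. For a triangle with a whisker at each vertex, the three ideals of Lemma \ref{obstructions} i) occur, modulo the variables of the triangle, as sums of minimal primes. The proof of that lemma shows that they do not generate a distributive lattice.
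\end{remark}

\subsection{Sliding asteroidal triples}
A tuple $\bv=(v_1,\dots,v_r)$ of vertices is \emph{independent} if its entries are distinct and pairwise nonadjacent. A \emph{slide} replaces one entry by a neighbour of it, in such a way that the tuple stays independent. Slides generate an equivalence relation on ordered tuples, whose classes we simply call \emph{classes}. For pairs these are the implication classes of the complement $\overline G$ in Gallai's theory \cite{Gal,Gol}. In general they are a labelled version of token sliding \cite{HD}.

\begin{definition}
Let $\bv=(v_1,v_2,v_3)$ be an independent triple. A position $k\in[3]$ is \emph{outer} in $\bv$ if the other two entries are joined by a path containing no neighbour of $v_k$. We say that $\bv$ is a \emph{sliding asteroidal triple} if each of the three positions is outer in some triple of the class of $\bv$.
\end{definition}

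An asteroidal triple is the special case in which no slide is needed. If an induced subgraph of $G$ has a sliding asteroidal triple, then so does $G$.

\begin{proposition}\label{necessary}
Assume that $A/J_G$ is $F$-pure. Then $G$ has no sliding asteroidal triple. If moreover $p=2$, then $G$ has no odd antihole.
\end{proposition}

\begin{proof}
Let $(\varphi_W)$ be a coherent family. For an independent tuple $\bv=(v_1,\dots,v_r)$, transport $\varphi_{\{v_1,\dots,v_r\}}$ to a splitting $\varphi_\bv$ of $B_{[r]}$. Suppose that $\bv'$ is obtained from $\bv$ by a slide, and let $W$ be the set of entries of both tuples. The entries of each tuple map bijectively onto $\pi(W)$, and entries in the same position have the same image. Hence $\varphi_\bv=\varphi_{\bv'}$ by Remark \ref{related}, and $\varphi_\bv$ depends only on the class of $\bv$.

Let $\{i,j,k\}=[3]$ and suppose that $k$ is outer in a triple $\bv$. Let $W$ consist of $v_k$ and a path from $v_i$ to $v_j$ with no neighbour of $v_k$. The map $\{v_1,v_2,v_3\}\to\pi(W)$ identifies only $v_i$ and $v_j$, so $I_{ij}$ is compatible with $\varphi_\bv$. A sliding asteroidal triple would therefore contradict Lemma \ref{obstructions} i).

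Finally, let $v_1,\dots,v_{2k+1}$ be an induced cycle of $\overline G$ with $k\geq2$. The slides
$$(v_1,v_2)\to(v_3,v_2)\to(v_3,v_4)\to\dots\to(v_{2k+1},v_{2k})\to(v_{2k+1},v_1)\to(v_2,v_1)$$
show that $\varphi_{(v_1,v_2)}$ commutes with $\iota$. It is also compatible with $I_{12}$, as we see by taking for $W$ the path $v_1,v_4,v_2$ of $G$. By Lemma \ref{obstructions} ii), $p\neq2$.
\end{proof}

\begin{example}\label{whisker}
Let $G$ be the cycle on $1,2,3,4,5$ together with the edge $\{1,6\}$. Its independent sets of size three are those occurring in the sequence of slides
$$(3,5,6)\to(2,5,6)\to(2,4,6).$$
Each of them contains $6$ and a second neighbour of $1$. Every path leaving $6$ passes through $1$, so there is no asteroidal triple. However, the paths $5,1,6$ and $3,4,5$ show that the first and third positions are outer in $(3,5,6)$, and the path $2,1,6$ shows that the second position is outer in $(2,4,6)$. Hence $A/J_G$ is $F$-pure in no characteristic.
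\end{example}

\begin{example}
The number of slides cannot be bounded. For $k\geq2$, let $\overline G$ consist of the path $1,2,\dots,2k$, a vertex $c$ joined to all its vertices, and two further edges $\{a,1\}$ and $\{b,2k\}$. The independent sets of size three in $G$ are those occurring in
$$(1,2,c)\to(3,2,c)\to(3,4,c)\to\dots\to(2k-1,2k,c).$$
The paths $2,a,c$ and $1,4,2$ of $G$ make the first and third positions outer in the first triple. The path $2k-1,b,c$ makes the second position outer in the last one. So $A/J_G$ is never $F$-pure. A vertex $i$ with $1<i<2k$ is never in an outer position, because its only non-neighbours are $i-1$, $i+1$ and $c$. Thus $G$ has no asteroidal triple, and all $2k-2$ slides are needed.
\end{example}

\section{$F$-purity of binomial edge ideals}\label{fpure}

We now show that Proposition \ref{necessary} accounts for every failure of $F$-purity. By Proposition \ref{orders}, the construction of a coherent family can be reduced to a problem about linear orders.

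\subsection{Order systems}
A \emph{weighted order} on a finite set is a formal $\F_p$-linear combination of linear orders on it whose coefficients add up to one. A map $f\colon U'\to U$ is \emph{monotone} for weighted orders $\mu'$ on $U'$ and $\mu$ on $U$ if we can write
$$\mu'=\sum_\alpha c_\alpha\sigma'_\alpha,\qquad \mu=\sum_\alpha c_\alpha\sigma_\alpha$$
with the same coefficients, in such a way that $f$ is non-decreasing from $\sigma'_\alpha$ to $\sigma_\alpha$ for every $\alpha$. Repeated orders are allowed in these sums.

\begin{definition}
An \emph{order system} for $G$ consists of a weighted order $\mu_W$ on $\pi(W)$ for each $W\subseteq[n]$, such that all the maps $f_{W',W}$ are monotone.
\end{definition}

\begin{proposition}\label{sufficient}
If $G$ has an order system, then $A/J_G$ is $F$-pure.
\end{proposition}

\begin{proof}
If $\mu_W=\sum c_\alpha\sigma_\alpha$, set $\varphi_W=\sum c_\alpha\varphi_{\sigma_\alpha}$. This is a homogeneous splitting that depends only on $\mu_W$. The family $(\varphi_W)$ is coherent by Proposition \ref{orders} and linearity, so Theorem \ref{limit} applies.
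\end{proof}

\begin{example}\label{weakly}
Let $G$ be weakly closed with respect to the order of $[n]$. Suppose that $j\in W$ lies between two vertices of a component $C\in\pi(W)$. A path in $C$ joining them either contains $j$ or has an edge $\{i,k\}$ with $i<j<k$. In both cases $j\in C$. So the components are intervals of $W$, and the induced orders on the sets $\pi(W)$ form an order system for every $p$.
\end{example}

A \emph{module} of $G$ is a set of vertices $M$ such that each vertex outside $M$ is adjacent to all the vertices of $M$ or to none. The graph is \emph{prime} if it has no module with $2\leq|M|<n$. Given a nonempty module $M$, we fix $v\in M$ and write $G/M$ for the subgraph induced on $([n]\setminus M)\cup\{v\}$.

\begin{lemma}\label{substitution}
Let $M$ be a nonempty module of $G$. If $G/M$ and $G[M]$ have order systems, then so does $G$. If both are weakly closed, then so is $G$.
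\end{lemma}

\begin{proof}
For $W\subseteq[n]$, let $W_1=W\cap M$, and let $W_0$ be the image of $W$ when $M$ is collapsed to $v$. We have natural maps
$$\pi(W_1)\xrightarrow{\ h_W\ }\pi(W)\xrightarrow{\ q_W\ }\pi(W_0).$$
If $W_1$ is empty, or if some vertex of $W\setminus M$ is adjacent to $M$, then $q_W$ is bijective and $h_W$ takes at most one value. Otherwise $h_W$ identifies $\pi(W_1)$ with the fibre of $q_W$ over $\{v\}$, and the other fibres are singletons. In either case, given orders $\sigma$ on $\pi(W_0)$ and $\tau$ on $\pi(W_1)$, there is a unique order $\sigma\circ\tau$ on $\pi(W)$ for which $h_W$ and $q_W$ are non-decreasing. Extend this operation bilinearly and set $\mu_W=\mu^0_{W_0}\circ\mu^1_{W_1}$, where $\mu^0$ and $\mu^1$ are the given order systems.

Let $W'\subseteq W$, and write $f$, $f_0$, $f_1$ for the maps associated to $W'\subseteq W$, $W'_0\subseteq W_0$ and $W'_1\subseteq W_1$. Suppose that $f_0$ is non-decreasing from $\sigma'$ to $\sigma$ and $f_1$ from $\tau'$ to $\tau$. By bilinearity, it suffices to show that $f$ is non-decreasing from $\sigma'\circ\tau'$ to $\sigma\circ\tau$.

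Take $C<D$ in $\pi(W')$ with $fC\neq fD$. Since $q_Wf=f_0q_{W'}$, we have $q_WfC\leq q_WfD$. If this inequality is strict, then $fC<fD$. If it is an equality, then $fC$ and $fD$ are contained in $M$, and hence so are $C$ and $D$. These are then elements of $\pi(W'_1)$ with $C<D$ for $\tau'$. Therefore $fC=h_Wf_1C\leq h_Wf_1D=fD$.

For the second statement, insert the order of $M$ as an interval in place of $v$. The defining condition for $i<j<k$ is inherited from $G[M]$ if all three vertices lie in $M$, and from $G/M$ if at most one does. If exactly two lie in $M$, then $j$ is one of them, and the condition holds because $M$ is a module.
\end{proof}

\subsection{Prime graphs}
We will order the independent sets of a prime graph by choosing a middle element in each of their triples. We need the following form of the classical axioms for betweenness \cite{HK}.

\begin{lemma}\label{between}
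Suppose that a middle element is chosen in each $3$-subset of a finite set $U$, and that on every $4$-subset these choices are induced by a linear order. Then they are induced by a linear order on $U$, which is unique up to reversal.
\end{lemma}

\begin{proof}
We may assume that $|U|\geq4$. Let $S(a,b)$ be the set of those $y$ which are the middle of $\{a,y,b\}$, and choose $a\neq b$ with $|S(a,b)|$ maximal. Suppose that $b$ is the middle of some $\{a,b,x\}$. For each $y\in S(a,b)$ the elements $a,y,b,x$ are then ordered as written, so $S(a,x)\supseteq S(a,b)\cup\{b\}$, which is impossible. The same applies to $a$. Hence $S(a,b)=U\setminus\{a,b\}$, and the $4$-subsets containing $a$ and $b$ show that $a$ is never a middle.

Declare $a$ to be the smallest element, and put $x<y$ when $x$ is the middle of $\{a,x,y\}$. On each $4$-subset containing $a$, this relation is the inducing order that starts at $a$. So it is a linear order and it induces all the middles. Any other inducing order has $a$ as an end, and up to reversal it is given by the same rule.
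\end{proof}

A set of positions $N\subseteq[r]$ with $|N|\geq2$ is a \emph{link} of a class of $r$-tuples if there are a tuple $\bv$ in the class and a vertex $w$ such that $N=\{i\mid w\text{ is adjacent to }v_i\}$.

\begin{lemma}\label{links}
Let $G$ be prime, let $r\geq3$, and let $i\neq j$ be two positions. Then every class of $r$-tuples has a link that contains exactly one of $i$ and $j$.
\end{lemma}

\begin{proof}
Let $\bv$ be in the class, and let $M$ be the set of vertices occurring in the class of the pair $(v_i,v_j)$. As observed by Gallai \cite{Gal}, $M$ is a module. Indeed, a vertex $w\notin M$ is adjacent to both entries of a pair in this class or to neither, since otherwise one entry could slide to $w$, and two pairs related by a slide share a vertex. Hence $M=[n]$.

Assume that no link contains exactly one of $i,j$. Take a tuple $\bv'$ in the class of $\bv$ and a slide of the pair $(v'_i,v'_j)$, say of $v'_i$ to $w$. The vertex $w$ is not an entry of $\bv'$, because it is adjacent to $v'_i$. It is not adjacent to $v'_j$, and so by assumption it is adjacent to no entry other than $v'_i$. Thus we have a slide of $\bv'$. By induction, every pair in the class of $(v_i,v_j)$ forms an independent tuple with the remaining entries of $\bv$. These entries do not lie in $M$, a contradiction.
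\end{proof}

\begin{proposition}\label{prime}
Let $G$ be a prime graph without sliding asteroidal triples. Then there are linear orders $\sigma_W$ on the sets $\pi(W)$ such that each map $f_{W',W}$ is non-decreasing or non-increasing.
\end{proposition}

\begin{proof}
\emph{Triples.} Consider a class of triples, and let $\{i,j,k\}=[3]$. By Lemma \ref{links}, $\{i,k\}$ or $\{j,k\}$ is a link, so $j$ or $i$ is outer in some triple of the class. This holds for any two positions $i,j$. As $G$ has no sliding asteroidal triple, exactly one position is outer in no triple of the class. We call the entry in that position the \emph{middle}. It does not depend on how the three vertices are listed, and it has two properties:
\begin{itemize}
\item[(M1)] A slide does not change the position of the middle.
\item[(M2)] The entry in an outer position is not the middle.
\end{itemize}

\vskip 2mm

\emph{Quadruples.} Consider a class of $4$-tuples $\bv$. By (M1), the position $\md(ijk)$ of the middle of $\{v_i,v_j,v_k\}$ is the same throughout the class. We claim that these middles are induced by a linear order on $[4]$. There are two rules:
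\begin{itemize}
\item[(a)] If a link contains $i$ and $j$ but not $k$, then $\md(ijk)\neq k$.
\item[(b)] If $\{i,j\}$ is a link and $k,l$ are the other positions, then $\md(jkl)$ is obtained from $\md(ikl)$ by replacing $i$ with $j$.
\end{itemize}
To see this, let $w$ be a vertex that gives the link. Rule (a) follows from (M2) and the path $v_i,w,v_j$. Rule (b) follows from (M1) and the slides $(v_i,v_k,v_l)\to(w,v_k,v_l)\to(v_j,v_k,v_l)$.

Suppose that there is no link of size two. By Lemma \ref{links}, for any $i\neq j$ one of $[4]\setminus\{i\}$ and $[4]\setminus\{j\}$ is a link. So there are three positions whose complements are links. By (a), none of the three is the middle of the triple they form, which is absurd.

We may therefore assume that $\{1,2\}$ is a link. By Lemma \ref{links} and symmetry, we may also assume that $\{2,3\}$ or $\{2,3,4\}$ is a link. In both cases (a) gives $\md(123)=2$.
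\begin{itemize}
\item[$\cdot$] Let $\{2,3\}$ be a link. By (a), $\md(124)$ is $2$ or $1$. If it is $2$, then (b) gives $\md(134)=\md(234)=3$, and the order is $1,2,3,4$. If it is $1$, then (b) gives $\md(134)=1$ and $\md(234)=2$, and the order is $4,1,2,3$.
\item[$\cdot$] Let $\{2,3,4\}$ be a link. By (a), $\md(124)=2$ and $\md(134)\in\{3,4\}$. By (b), $\md(234)=\md(134)$. The order is $1,2,3,4$ or $1,2,4,3$.
\end{itemize}
This proves the claim.

\vskip 2mm

\emph{Components.} Given three elements of $\pi(W)$, choose a vertex in each, and define their middle to be the component containing the middle vertex. Moving a representative along an edge of its component is a slide, so by (M1) the choices are irrelevant. By the claim and Lemma \ref{between}, these middles are induced by an order $\sigma_W$.

Let $f=f_{W',W}$ and take $C<D<E$ in $\pi(W')$. If $fC=fE\neq fD$, then a path in $fC$ joins $C$ to $E$ and contains no neighbour of a vertex of $D$, contrary to (M2). So the fibres of $f$ are intervals, and $\sigma_{W'}$ induces an order on the image of $f$. If $fC$, $fD$ and $fE$ are distinct, we may use the same representatives in $W'$ and in $W$ to see that $fD$ is their middle. By the uniqueness in Lemma \ref{between}, the induced order is the restriction of $\sigma_W$ or its reverse.
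\end{proof}

The only obstacle to making all these maps non-decreasing is an odd antihole.

\begin{proposition}\label{antihole}
A graph with no sliding asteroidal triple and no odd antihole is weakly closed.
\end{proposition}

\begin{proof}
Both hypotheses pass to induced subgraphs. By Lemma \ref{substitution} and induction on $n$, we may assume that $G$ is prime and use the orders of Proposition \ref{prime}. For a vertex $v$, let $W_v$ consist of $v$ and its non-neighbours, and write $\sigma_v=\sigma_{W_v}$. Notice that $\{v\}$ is a component of $G[W_v]$. For an edge $\{u,v\}$ of $\overline G$, each of $\sigma_u$ and $\sigma_v$ therefore induces an order on $\{u,v\}$. Let $\epsilon(uv)\in\F_2$ be $0$ if these two orders agree and $1$ otherwise.

Let $T$ be a triangle of $\overline G$. Each $v\in T$ selects one of $\sigma_T$ and its reverse, namely the one for which the nonconstant map $f_{T,W_v}$ is non-decreasing. We have $\epsilon(uv)=0$ exactly when $u$ and $v$ select the same order. So the sum of $\epsilon$ over $T$ is zero.

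Now let $v_1,\dots,v_k$ be an induced cycle of $\overline G$ with $k\geq4$, with indices modulo $k$. The vertices $v_{i-1}$ and $v_{i+1}$ are adjacent in $G$, so they lie in one component of $G[W_{v_i}]$. Put $s_i=0$ if $\{v_i\}$ precedes this component in $\sigma_{v_i}$, and $s_i=1$ otherwise. Then $\epsilon(v_iv_{i+1})=s_i+s_{i+1}+1$. The sum of $\epsilon$ over the cycle is thus $k$ modulo two, and $k$ is even by hypothesis.

Induced cycles span the cycle space of $\overline G$, so $\epsilon$ is a coboundary. After reversing some of the orders $\sigma_v$ we may assume that $\epsilon=0$, and we obtain an orientation of $\overline G$. Suppose that $u\to v\to w$. Then $u$ and $w$ lie on opposite sides of $\{v\}$ in $\sigma_v$, so they are distinct and nonadjacent in $G$. All three vertices select the order $u<v<w$ on $\{u,v,w\}$, and hence $u\to w$. The orientation is transitive, and $G$ is weakly closed with respect to any linear extension of it.
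\end{proof}

\subsection{The classification}
We return to an arbitrary base field and state our main result.

\begin{theorem}\label{main}
Let $\K$ be a field of characteristic $p>0$, let $m\geq2$, and let $A$ be the polynomial ring over $\K$ in the entries of a generic $m\times n$ matrix. Let $J_G\subseteq A$ be the generalized binomial edge ideal of a graph $G$ on $[n]$.
\begin{itemize}
\item[i)] If $p$ is odd, then $A/J_G$ is $F$-pure if and only if $G$ has no sliding asteroidal triple.
\item[ii)] If $p=2$, then $A/J_G$ is $F$-pure if and only if $G$ has neither a sliding asteroidal triple nor an odd antihole. This happens if and only if $G$ is weakly closed.
\end{itemize}
\end{theorem}

\begin{proof}
As explained in Section \ref{poly}, we may take $\K=\F_p$. In both parts the conditions on triples and antiholes are necessary by Proposition \ref{necessary}.

Let $p$ be odd and suppose that $G$ has no sliding asteroidal triple. We show by induction on $n$ that $G$ has an order system. If $G$ has a module $M$ with $2\leq|M|<n$, then $G/M$ and $G[M]$ are proper induced subgraphs, and Lemma \ref{substitution} applies. If $G$ is prime, take the orders of Proposition \ref{prime} and set
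$$\mu_W=\tfrac12\,\sigma_W+\tfrac12\,\sigma_W^{\mathrm{op}},$$
where $\sigma_W^{\mathrm{op}}$ is the reverse order. If $f_{W',W}$ is non-decreasing, we match $\sigma_{W'}$ with $\sigma_W$ and $\sigma_{W'}^{\mathrm{op}}$ with $\sigma_W^{\mathrm{op}}$. Otherwise we match them crosswise. So $(\mu_W)$ is an order system, and i) follows from Proposition \ref{sufficient}.

For ii), a graph with neither obstruction is weakly closed by Proposition \ref{antihole}. If $G$ is weakly closed, then $A/J_G$ is $F$-pure by Example \ref{weakly} and Proposition \ref{sufficient}.
\end{proof}

\begin{example}
If $\overline G$ is triangle-free, then $G$ has no independent triple, so $A/J_G$ is $F$-pure for every odd $p$. It is $F$-pure for $p=2$ exactly when $\overline G$ is bipartite. In particular, the pentagon and all the other odd antiholes are $F$-pure precisely in odd characteristic.

Now add the edges $\{3,6\}$ and $\{4,6\}$ to the graph of Example \ref{whisker}. The only independent set of size three is $\{2,5,6\}$, so no slide of a triple is possible, and the position of $6$ is not outer. The graph still contains an induced pentagon. It is therefore $F$-pure if and only if $p$ is odd.
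\end{example}

The theorem identifies the graphs for which part ii) of Conjecture \ref{conj} holds, and it shows that a single prime is enough to detect them.

\begin{corollary}\label{primes}
The set of primes $p$ for which $A/J_G$ is $F$-pure does not depend on $m$. It is either empty, the set of odd primes, or the set of all primes. In particular, the following are equivalent:
\begin{itemize}
\item[i)] $A/J_G$ is $F$-pure for some $p$.
\item[ii)] $A/J_G$ is $F$-pure for $p=3$.
\item[iii)] $A/J_G$ is $F$-pure for all sufficiently large $p$.
\item[iv)] $G$ has no sliding asteroidal triple.
\end{itemize}
\end{corollary}

Perfect graphs have no odd antiholes. Hence the classification for chordal graphs in \cite{LM} extends as follows.

\begin{corollary}\label{perfect}
Let $G$ be a graph without odd antiholes, for instance a perfect graph. Then, in every positive characteristic, $A/J_G$ is $F$-pure if and only if $G$ is weakly closed.
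\end{corollary}

\begin{corollary}
For odd $p$, the $F$-purity of $A/J_G$ can be decided in $O(n^4)$ steps.
\end{corollary}

\begin{proof}
There are at most $n^3$ independent triples, and each admits at most $3n$ slides. So a graph search finds all the classes in $O(n^4)$ steps. The outer positions are read off from the sets $\pi(W_v)$, where $W_v$ consists of $v$ and its non-neighbours, and these are computed in $O(n^3)$ steps.
\end{proof}

\begin{remark}
The binomial edge ideal of a pair of connected graphs is radical if and only if one of the two graphs is complete \cite{EHHQ}, and in that case it is a generalized binomial edge ideal. Since $F$-pure rings are reduced, Theorem \ref{main} also determines which of these ideals define $F$-pure rings.
\end{remark}

\end{document}
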